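\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\zt}{\tilde z}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\title{Complete quaternionic K\"ahler manifolds\\ with prescribed isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
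\noindent
We prove that every Lie group with countably many components is the full isometry group of a complete quaternionic K\"ahler manifold of negative scalar curvature. If the group has finitely many components, the manifold can be chosen diffeomorphic to a Euclidean space. A connected group of dimension $n\ge 1$ is realized already in dimension $4n$. The twistor spaces of these manifolds are glued from two patches by an invariant generating function, which is a perturbation of an almost flat K\"ahler potential. Completeness follows from uniform control of the twistor lines up to infinity. Additional isometries are excluded, for a generic perturbation, by comparing Kodaira--Spencer classes along pairs of twistor lines.
\end{abstract}

\tableofcontents

\section*{Introduction}
A Riemannian manifold of dimension $4n\ge 8$ is \emph{quaternionic K\"ahler} if its holonomy group is contained in $\Sp(n)\Sp(1)$. For $n=1$ one requires the metric to be Einstein and half conformally flat. The subject of this paper is the symmetries of complete quaternionic K\"ahler manifolds of negative scalar curvature. For positive scalar curvature the LeBrun--Salamon conjecture, proofs of which have recently been announced \cite{O,HLW}, leaves only the symmetric spaces.

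The explicit complete examples of negative scalar curvature come with groups of a very special form. They include the homogeneous spaces of Alekseevsky \cite{A,C}, whose rank is at most four, the quotients of Galicki \cite{Ga}, and the spaces obtained from the supergravity c-map and its one-loop deformation \cite{CHM,CDS}, which always admit a large Heisenberg group. Even for these it is delicate to show that there are no further symmetries. Cort\'es, Dyckmanns, J\"ungling and Lindemann \cite{CDJL} computed the norm of the curvature tensor to obtain a series whose isometry groups have co-homogeneity exactly one. Results for the one-loop deformation followed in \cite{CST,CGS}. There are also infinite-dimensional families of complete deformations of quaternionic hyperbolic space \cite{L2,Bi}, and it is pointed out in \cite{CDJL} that the isometry groups of LeBrun's metrics had not been determined.

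This raises the question which groups can occur at all. We show that there is no restriction.

\begin{Th}\label{main}
Let $G$ be a Lie group with at most countably many components. Then $G$ is the full isometry group of a connected complete quaternionic K\"ahler manifold $M^{4n}$ of negative scalar curvature. More precisely:
\begin{itemize}
\item[a)] If $G$ has finitely many components, one can take $M=\bR^{4n}$, for every sufficiently large $n$.
\item[b)] If $G$ is connected, one can take $M=G\times\bR^{4n-\dim G}$, for every $n\ge\max(1,\dim G)$.
\item[c)] In general one can take any $n\ge \dim G+2$, with $G$ acting freely.
\end{itemize}
In each case there are uncountably many pairwise non-homothetic such metrics, and every isometry between connected open subsets of $M$ is the restriction of an element of $G$.
\end{Th}

For instance, $\mathrm{SL}(m,\bR)$, the complex group $E_8$, the universal cover of $\mathrm{SL}(2,\bR)$, every connected nilpotent group and every finite group are isometry groups of complete quaternionic K\"ahler metrics on Euclidean spaces. Every countable group occurs in dimension $8$. The manifolds are not locally symmetric, so for $n\ge2$ their holonomy group is all of $\Sp(n)\Sp(1)$. They have infinite volume. The existence of complete examples of finite volume which are not locally symmetric, see \cite{CRT}, is not decided here.

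The analogous realization problem for automorphism groups of complex manifolds was solved by Bedford--Dadok and Saerens--Zame \cite{BD,SZ} for compact groups, and by Winkelmann and Kan \cite{Wi,Kan} for connected groups. We borrow their plan: start from an invariant tube around a totally real $G$-manifold, then perturb. In our situation both steps need new arguments, since the metric has to solve an overdetermined system, cannot be modified locally, and has to stay complete.

The first step starts from the hyper-K\"ahler metric of Feix and Kaledin \cite{F,Kal} and its quaternionic K\"ahler partner \cite{Ha,ACM,Hi2,BC,Bo}. These are defined near the zero section of a vector bundle over a real analytic K\"ahler manifold, and are invariant under rotation of the fibres. In Section \ref{sec1} we construct invariant K\"ahler potentials which are uniformly close to the flat one on large complex balls. In Section \ref{sec2} we show that for such potentials the quaternionic K\"ahler metric extends to a complete one, and that this remains true for a Banach space of invariant perturbations which break the circle symmetry. The idea of proving completeness by following the twistor lines until they become tangent to the contact distribution is due to LeBrun \cite{L2}. Generating functions of contact transformations were used to describe quaternionic K\"ahler metrics in \cite{APSV}, and our equations for the twistor lines are a variant of those for Lempert's stationary discs \cite{Le}.

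The second step occupies Section \ref{sec3}. An isometry which persists under perturbation has to match the Kodaira--Spencer classes of the perturbations along a twistor line and along its image. We prove that for an isometry outside $G$ this imposes infinitely many independent conditions (Proposition \ref{rank}). Since the perturbations are analytic and $G$-invariant, they cannot be localized near one of the two lines by cut-off functions, and we separate the lines by polynomial convexity instead. The tubes needed for the three cases of Theorem \ref{main} are constructed in Appendix \ref{app}.

\section{Almost flat K\"ahler potentials on $G$-tubes}\label{sec1}

In this section we introduce the complex manifolds to which the construction is applied and equip them with suitable K\"ahler metrics.

A real analytic function $u$ on a complex manifold $\Sigma$ extends to a holomorphic function $u(z,\zt)$ near the diagonal of $\Sigma\times\bar\Sigma$, with $u(z,\bar z)=u(z)$. We call it the \emph{polarization} of $u$. For holomorphic $f$ we write $\bar f(\zt)$ for the polarization of $\bar f$. We put $z\cdot\zt=\sum z_j\zt_j$.

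\subsection{$G$-tubes}

\begin{Def}\label{tube}
A \textsf{\upshape $G$-tube} is a connected complex manifold $\Sigma$ of dimension $n\ge1$ with a proper real analytic action of $G$ by biholomorphisms, together with
\begin{itemize}
\item[(i)] an invariant real analytic strictly plurisubharmonic function $h:\Sigma\to[0,\infty)$ whose sublevel sets are compact modulo $G$,
\item[(ii)] a point $x_0$ with trivial stabilizer and totally real orbit,
\item[(iii)] an invariant real analytic map $y:\Sigma\to[-\frac12,\frac12]^l$ with $y(x_0)=0$ and $\ker dy_{x_0}=T_{x_0}(Gx_0)$, such that $|y|$ is bounded away from zero outside each invariant neighbourhood of $Gx_0$.
\end{itemize}
\end{Def}

We fix a $G$-tube until the end of Section \ref{sec3}. Since $\ker dy_{x_0}$ contains no complex line, both $\p y$ and $\bar\p y$ have rank $n$ at $x_0$. By the implicit function theorem there are a coordinate ball $W$ around $x_0$ and a holomorphic map $\phi:W\to\bC^n$ such that the polarization of $y$ is defined on $W\times \bar W$ and satisfies
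\begin{equation}\label{graph}
y(z,\zt)=0\quad\Longrightarrow\quad \zt=\phi(z)
\end{equation}
there. We fix a compact neighbourhood $W'\subset W$ of $x_0$ and a number $0<c_0<\frac12$ such that $|y|>c_0$ outside $GW'$.

\subsection{Construction of the potential}

The potential will be a function of $h$. This function must be allowed to grow arbitrarily fast, but it has to do so in a regular way.

\begin{Lem}\label{entire}
Let $\Lambda:[0,\infty)\to[2,\infty)$ be non-decreasing. There is an entire function $\lambda$, real on $\bR$, such that $F=e^\lambda$ satisfies, for all $s\ge0$,
\[
\lambda(s)\ge\Lambda(s),\qquad F'(s)\ge F(s),\qquad F''(s)>0,
\]
and $|F(s+\sigma)|\le eF(s)$ for all $\sigma\in\bC$ with $|\sigma|\le 1/(2\lambda(s)^2)$.
\end{Lem}
\begin{proof}
Choose $0=s_0\le s_1\le\cdots$ tending to infinity so slowly that $\#\{j\mid s_j\le s\}\ge\Lambda(s)$ for all $s\ge0$. Put $a_j(s)=e^{j(s-s_j)}$ and $\lambda=\sum_{j\ge0}a_j$. Then $\lambda$ is entire, and on $[0,\infty)$ we have $\lambda\ge\Lambda$, $\lambda'\ge\lambda-1\ge1$ and $\lambda''>0$. Moreover $a_{i+j}\le a_ia_j$, so that
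\[
\frac{\lambda^{(k)}}{k!}\le\sum_j\binom{j+k}{k}a_j\le\lambda^{k+1}.
\]
Summing the Taylor series gives $|\lambda(s+\sigma)-\lambda(s)|\le1$ for $|\sigma|\le1/(2\lambda(s)^2)$.
\end{proof}

Let $\Phi$ be a real analytic K\"ahler potential and $x\in\Sigma$. The \emph{Bochner coordinates} $z$ at $x$ are the components of $\p_{\zt}\Phi(\cdot,\bar x)-\p_{\zt}\Phi(x,\bar x)$ in a unitary frame at $x$, see \cite{Ca}. They are unique up to $\mathrm U(n)$. With $f_x=\Phi(\cdot,\bar x)-\frac12\Phi(x)$ one has
\begin{equation}\label{bochner}
\Phi(z,\zt)=f_x(z)+\bar f_x(\zt)+z\cdot\zt+r_x(z,\zt),\qquad r_x=O(|z|^2|\zt|^2).
\end{equation}

\begin{Prop}\label{potential}
Given $R>2$ and $\delta>0$, there is a $G$-invariant real analytic K\"ahler potential $\Phi$ on $\Sigma$ with the following properties. For every $x\in\Sigma$ the Bochner coordinates map a neighbourhood $U_x$ of $x$ biholomorphically onto the ball $\{|z|<R\}$. The polarizations of $\Phi$ and $y$ extend to $U_x\times\bar U_x$, where
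\[
|r_x|<\delta,\qquad |e^{-f_x}|<1/R,\qquad |y-y(x)|<c_0 .
\]
Finally, $U_x\subset W$ for $x\in W'$.
\end{Prop}
\begin{proof}
At every $x$ choose a centred holomorphic chart $u$ in which the Levi form of $h$ at $x$ is the standard one, with domain in $W$ if $x\in W'$. The sublevel sets of $h$ are compact modulo $G$. So we can do this in such a way that, for some non-decreasing function $\Lambda$ and $s=h(x)$, the chart contains the ball $|u|<1/\Lambda(s)$, and the polarizations of $h$ and $y$ are defined for $|u|,|\tilde u|<1/\Lambda(s)$, with derivatives up to order three bounded by $\Lambda(s)$. Apply Lemma \ref{entire} to $\Lambda+C_0$, where $C_0$ is a large constant, and put $\Phi=F\circ h$.

Below, $\lambda,F,F',F''$ are evaluated at $s$. We write $O^*(F^k)$ for a quantity bounded by $C\lambda^CF^k$, where $C$ is independent of $x$ and $C_0$. Since $F=e^\lambda$ and $\lambda\ge C_0$, a quantity $O^*(F^{-1/2})$ tends to zero uniformly in $x$ as $C_0\to\infty$. Write
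\[
h(u,\tilde u)=s+\sigma,\qquad \sigma=\ell(u)+\bar\ell(\tilde u)+q(u,\tilde u),
\]
where $\ell(0)=0$ and $q(u,0)=q(0,\tilde u)=0$. Let $\ell_1$ be the linear part of $\ell$. The Levi form of $\Phi$ at $x$ is
\[
\|u\|^2=F'|u|^2+F''|\ell_1(u)|^2\ge F|u|^2 .
\]
For large $C_0$ the region $\|u\|,\|\tilde u\|<3R$ lies in the chart. On this region $u$, $\ell$, $\sigma$ and $y-y(x)$ are $O^*(F^{-1/2})$, while
\[
\ell-\ell_1=O^*(F^{-1}),\qquad q=u\cdot\tilde u+O^*(F^{-3/2}).
\]
By Lemma \ref{entire} and Cauchy's estimates, $F'$ and $F''$ are $O^*(F)$ and
\[
\Phi(u,\tilde u)=F+F'\sigma+\tfrac12F''\sigma^2+O^*(F^{-1/2}).
\]
It follows that $f_x=\frac12F+O^*(F^{1/2})$ and
\[
\Phi(u,\tilde u)-f_x(u)-\bar f_x(\tilde u)=F'\,u\cdot\tilde u+F''\ell_1(u)\bar\ell_1(\tilde u)+O^*(F^{-1/2}).
\]
The main term is the polarization of $\|u\|^2$. By Cauchy's estimates again, on $\|u\|<2R$ the Bochner coordinates differ from linear coordinates orthonormal for $\|\cdot\|$ by $O^*(F^{-1/2})$ in the $C^1$-norm. All assertions follow for large $C_0$.
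\end{proof}

For small $\delta$ the K\"ahler metric of $\Phi$ is uniformly close to the Euclidean metric on the unit ball of each Bochner chart. In particular, it is complete.

\section{Complete metrics from generating functions}\label{sec2}

In this section we associate a complete quaternionic K\"ahler metric with every small invariant perturbation of $\Phi$. The constants $R$ and $\delta$ will depend only on $n$. We fix $R$ in Section \ref{discs}, and we decrease $\delta$ finitely many times.

\subsection{Twistor spaces}

We use the following inverse twistor construction, due to LeBrun \cite{L1} for $n\ge2$ and to Ward and Hitchin \cite{Wa,Hi1} for $n=1$.

\begin{Th}\label{inverse}
Let $Z$ be a complex manifold of dimension $2n+1$ with a holomorphic contact distribution $D$ and a fixed point free antiholomorphic involution preserving $D$. The smooth rational curves which are invariant under the involution, transverse to $D$ and have normal bundle $\cO(1)^{2n}$ form a real analytic $4n$-manifold. It carries a quaternionic K\"ahler metric, possibly indefinite, of non-zero scalar curvature. Near each such curve, $Z$ is the twistor space of this metric and $D$ is the horizontal distribution of the Levi-Civita connection.
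\end{Th}

We write $L=TZ/D$. In a local trivialization $M\times\bP^1$ of the twistor space in which the involution is $\z\mapsto-1/\bar\z$, the distribution $D$ is the kernel of a form
\begin{equation}\label{conn}
\varpi=d\z+A+iB\z+\bar A\z^2,
\end{equation}
where $A$ is a complex and $B$ a real one-form on $M$. The curvature of this $\mathrm{SO}(3)$-connection has the components
\begin{equation}\label{curv}
\omega_1=\tfrac12dB+iA\wedge\bar A,\qquad \omega_2+i\omega_3=dA-iA\wedge B .
\end{equation}
Up to a non-zero constant factor these are the fundamental two-forms of the metric \cite[Ch.\ 14]{Be}. Viewing two-forms as maps $TM\to T^*M$, we may therefore normalize the metric by
\begin{equation}\label{metric}
g=\pm\,\omega_2\,\omega_1^{-1}\omega_3 .
\end{equation}

\subsection{The generating function and its discs}\label{discs}

Let $\cB$ be the separable real Banach space of series
\[
\Psi=\sum_{|I|\ge3,\ j,k\ge0}c_{Ijk}\,y^It^j\tilde t^{\,k},\qquad c_{Ijk}=\overline{c_{Ikj}},\qquad \|\Psi\|=\sum|c_{Ijk}|<\infty,
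\]
and let $\cB_\delta$ be its open ball of radius $\delta$. For $\Psi\in\cB_\delta$ and $\Phi$ as in Proposition \ref{potential} we consider the $G$-invariant \emph{generating function}
\[
S(z,t,\zt,\tilde t)=\log(-t\tilde t)+\Phi(z,\zt)+\Psi\bigl(y(z,\zt),t,\tilde t\bigr).
\]
Let $Z_0=T^*\Sigma\times\bC$, with coordinates $(z,p,t)$ and contact form $\alpha=dt+p\cdot dz$. Let $Z_\infty$ be the conjugate manifold, with $\tilde\alpha=d\tilde t+\tilde p\cdot d\zt$. We will glue open subsets of these by the relations
\begin{equation}\label{glue}
S=0,\qquad p=S_z/S_t,\qquad \tilde p=S_{\zt}/S_{\tilde t},
\end{equation}
where subscripts denote derivatives. They imply
\begin{equation}\label{contact}
S_t\,\alpha=-S_{\tilde t}\,\tilde\alpha ,
\end{equation}
and they are preserved by the antiholomorphic involution exchanging $Z_0$ and $Z_\infty$.

For a function $u$ of $\z$ put $u^*(\z)=\overline{u(-1/\bar\z)}$. We look for holomorphic discs $(z(\z),t(\z))$ such that, along $|\z|=1$ and with $(\zt,\tilde t)=(z^*,t^*)$,
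\begin{equation}\label{stat}
S=0\quad\text{and}\quad p=S_z/S_t\ \text{ extends holomorphically to }|\z|<1 .
\end{equation}
The discs $(z,p,t)$ in $Z_0$ and $(z^*,p^*,t^*)$ in $Z_\infty$ then match under \eqref{glue}. Conditions \eqref{stat} are unaffected by rotations of $\z$, by changes of the coordinates $z$, and by multiplication of the coordinate $t$ with a nowhere vanishing holomorphic function of $z$.

Near $x\in\Sigma$ we use Bochner coordinates and put $t=\tau e^{-f_x(z)}$. We keep the letters $p$ and $\alpha$ for the corresponding objects in these coordinates. By \eqref{bochner},
\[
S=\log(-\tau\tilde\tau)+K,\qquad K=z\cdot\zt+\kappa,\qquad \kappa=r_x+\Psi .
\]
On the domain $\mathcal D=\{|z|,|\tau|,|\zt|,|\tilde\tau|<R\}$ we have $|t|,|\tilde t|,|y_j|<1$ by Proposition \ref{potential}. Hence $\kappa$ is holomorphic on $\mathcal D$ with $|\kappa|<2\delta$. It is \emph{real}, that is, the polarization of a real function. We now study the discs for an arbitrary $\kappa$ with these properties.

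Let $\cA$ be the Banach algebra of Laurent series $\sum u_k\z^k$ with norm $\sum2^{|k|}|u_k|$. Let $\cA_+$ and $\cA_-$ be the parts with $k\ge0$ and $k<0$, and let $\Pi_-$ be the projection onto $\cA_-$. We put
\[
z\in b+\z w+\z^2\cA_+^n,\qquad \tau=\z e^a,\quad a\in\cA_+,\quad a(0)\in\bR,
\]
with parameters $b,w\in\bC^n$. Then \eqref{stat} becomes
\begin{equation}\label{RH}
a+a^*+K=0,\qquad \Pi_-\Bigl(\frac{\tau K_z}{1+\tau K_\tau}\Bigr)=0 .
\end{equation}
For $\kappa=0$, which we call the \emph{flat model}, a solution is
\begin{equation}\label{model}
z=b+\z w,\qquad a=\tfrac12(|w|^2-|b|^2)-\z\,w\cdot\bar b,\qquad p=\tau z^*=e^a(\z\bar b-\bar w).
\end{equation}
We fix $R$ so large that the Taylor series of every bounded holomorphic function on $\mathcal D$ converges absolutely in $\cA$ at $(z,\tau,z^*,\tau^*)$, whenever $(z,a)$ is within distance one of a solution \eqref{model} with $|b|\le1$, $|w|\le2$.

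\begin{Lem}\label{ift}
There are $\varepsilon,\delta>0$ such that, for $|b|\le1$, $|w|\le2$ and real $\kappa$ with $|\kappa|<2\delta$, the system \eqref{RH} has exactly one solution at distance less than $\varepsilon$ from \eqref{model}. It depends real analytically on $(b,w,\kappa)$.
\end{Lem}
\begin{proof}
The left-hand sides of \eqref{RH} define a real analytic map with values in $\{u\in\cA\mid u=u^*\}\times\cA_-^n$. At $\kappa=0$ and \eqref{model}, its derivative in the unknowns is
\[
(\dot z,\dot a)\longmapsto\bigl(\dot a+\dot a^*+\dot z\cdot z^*+z\cdot\dot z^*,\ \Pi_-(e^a\z\dot z^*)\bigr).
\]
The map $\dot z\mapsto\z\dot z^*$ is an isomorphism $\z^2\cA^n_+\to\cA_-^n$. The operator $\Pi_-e^a$ on $\cA_-$ has the inverse $\Pi_-e^{-a}$. Finally, $\dot a\mapsto\dot a+\dot a^*$ is an isomorphism onto $\{u=u^*\}$, because $\dot a(0)$ is real. So the derivative is invertible, and the implicit function theorem applies uniformly on the compact set of parameters $(b,w)$.
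\end{proof}

Taking $b=0$ in the chart at $x$, we attach to each $v\in T_x\Sigma$ with $|v|<2$ a disc in $\Sigma\times\bC$ with
\[
z(0)=x,\qquad z'(0)=v,\qquad t(0)=0,\qquad t'(0)>0 .
\]
By uniqueness it does not depend on the unitary frame at $x$, and the assignment is $G$-equivariant.

The discs with small $b\ne0$ belong to the same family. Indeed, let $x'$ be the point with coordinate $b$. By their definitions, the Bochner coordinates at $x'$ (for a continuous choice of frames) and the function $f_{x'}$ converge locally uniformly on $U_x$ to those at $x$ as $b\to0$. So for small $b$ the uniqueness in Lemma \ref{ift} applies in the chart at $x'$, after the rotation of $\z$ which makes $t'(0)$ positive. Consequently the family is real analytic in $(v,\Psi)$, and $(b,w)$ are real analytic coordinates on $\{v\in T\Sigma\mid|v|<2\}$ near the fibre over $x$. In these coordinates the projection $\pi:T\Sigma\to\Sigma$ is $(b,w)\mapsto b$.

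\subsection{The twistor lines}

\begin{Prop}\label{lines}
For small $\delta$ the following holds near $b=0$, $|w|\le2$.
\begin{itemize}
\item[(i)] The relations \eqref{glue} glue neighbourhoods of the discs $(z,p,\tau)$ and $(z^*,p^*,\tau^*)$ to a complex contact manifold with a fixed point free antiholomorphic involution. The two discs form an invariant rational curve with normal bundle $\cO(1)^{2n}$, and $(b,w)$ are local coordinates on the space of such curves.
\item[(ii)] The pull-back of the contact form to the space of triples $(b,w,\z)$ is a nowhere vanishing multiple of
\begin{equation}\label{form}
\chi\,d\z+\eta+i\vartheta\z+\bar\eta\z^2 .
\end{equation}
Here $\chi$ is a real function, $\eta$ a complex one-form and $\vartheta$ a real one-form in $(b,w)$. As $\delta\to0$ they converge in $C^1$, uniformly in $\kappa$, to
\begin{equation}\label{modelforms}
\chi=1-|w|^2,\qquad \eta=-\bar w\cdot db,\qquad \vartheta=\Im(\bar b\cdot db-\bar w\cdot dw).
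\end{equation}
The functions $\chi$ define a $G$-invariant function on $\{v\in T\Sigma\mid |v|<2\}$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) It suffices to consider $b=0$. In the flat model \eqref{glue} reads
\begin{equation}\label{flatglue}
\tau\tilde\tau=-e^{-z\cdot\zt},\qquad p=\tau\zt,\qquad \tilde p=\tilde\tau z .
\end{equation}
This is a biholomorphism from $\{\tau\ne0\}$ to $\{\tilde\tau\neq0\}$, and $\tau(\z)$ is a constant multiple of $\z$. Hence for small $\delta$ the disc is embedded and \eqref{glue} is a biholomorphism near its boundary. Gluing thin neighbourhoods gives a manifold $Z$ with a rational curve $C$, on which the involution is the antipodal map. By \eqref{contact}, $Z$ is a contact manifold and $L|_C$ has degree $2$, the winding number of $S_{\tilde\tau}/S_\tau$. Since $\det TZ=L^{n+1}$, the normal bundle $N$ has degree $2n$. So $N\cong\cO(1)^{2n}$ if and only if no non-zero section of $N$ vanishes at both $0$ and $\infty$. This is an open condition on the transition matrix, and by compactness we only have to check it in the flat model.

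There $z=\z w$ and $\zt=-\bar w/\z$. A section of $N$ vanishing at $0$ and $\infty$ lifts to a section of $TZ|_C$ with the same property, whose components we denote by dots. After subtracting a multiple of $\z\p_\z$ we may assume that $\dot\tau/\tau$ vanishes at $0$. By \eqref{flatglue}, $\dot{\zt}=\dot p/\tau-\zt\,\dot\tau/\tau$ is then holomorphic at $0$. It vanishes at $\infty$, so it is zero. In the same way $\dot z=-c\,w\z$, where $c$ is the value of $\dot{\tilde\tau}/\tilde\tau$ at $\infty$. The first equation of \eqref{flatglue} now gives
\[
\dot\tau/\tau+\dot{\tilde\tau}/\tilde\tau+c|w|^2=0 .
\]
The constant Laurent coefficient is $c(1+|w|^2)$. Hence $c=0$, and the section vanishes.

The real sections of $N$ are thus determined by their values at $\z=0$. In the flat model the map
\[
(b,w)\mapsto(z(0),p(0))=\bigl(b,-e^{(|w|^2-|b|^2)/2}\bar w\bigr)
\]
is a local diffeomorphism to the hypersurface $\tau=0$, which is transverse to $C$. This persists for small $\delta$ and proves the last claim of (i).

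(ii) The function $u=\tau S_\tau=1+\tau K_\tau\in\cA$ is close to $1$. There is a unique $j\in\cA_+$ with $j(0)\in i\bR$ and $j-j^*=\log u-\log u^*$. By \eqref{contact} the pulled back forms satisfy
\[
\beta:=e^{j}\alpha/\tau=-e^{j^*}\tilde\alpha/\tilde\tau .
\]
So $\beta$ is meromorphic in $\z\in\bP^1$, with at most simple poles at $0$ and $\infty$, and $\beta^*=-\beta$. This means that $\z\beta$ has the form \eqref{form}. In the flat model $\beta=d\z/\z+da+z^*\cdot dz$, and inserting \eqref{model} gives \eqref{modelforms}. The convergence follows from Lemma \ref{ift}. Finally, $u$ and $\alpha/\tau$ do not depend on the chart, and the residue $\chi$ of $\beta$ is unchanged by rotations of $\z$.
\end{proof}

\subsection{Completeness}

Let $M_\Psi=\{v\in T\Sigma\mid |v|<2,\ \chi(v)>0\}$. By \eqref{modelforms}, for small $\delta$ each fibre of $M_\Psi\to\Sigma$ is a star-shaped domain whose boundary is $C^1$-close to the unit sphere. In particular, $M_\Psi$ is connected and $G$-diffeomorphic to $T\Sigma$.

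\begin{Th}\label{complete}
For small $\delta$ and every $\Psi\in\cB_\delta$, the manifold $M_\Psi$ carries a complete $G$-invariant quaternionic K\"ahler metric $g_\Psi$ of negative scalar curvature, whose twistor lines are the curves of Proposition \ref{lines}. It depends real analytically on $\Psi$ and on the point.
\end{Th}
\begin{proof}
By \eqref{form} the curves with $\chi>0$ are transverse to $D$. Theorem \ref{inverse} gives a $G$-invariant metric $g$ on $M_\Psi$. It is determined by \eqref{curv} and \eqref{metric}, with $A=\eta/\chi$ and $B=\vartheta/\chi$. In the flat model, at $b=w=0$, the forms \eqref{curv} are the standard hyper-K\"ahler forms of $\bC^{2n}$ in the complex coordinates $(b,\bar w)$. So for small $\delta$ the metric $g$ is definite along the zero section, hence everywhere. We choose the sign which makes it positive.

We claim that along the fibre $b=0$
\begin{equation}\label{bound}
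|db|_g\le C,\qquad |d\log\chi|_g\le C,
\end{equation}
with $C$ depending only on $n$. We have
\begin{equation}\label{poles}
\omega_1=\frac{\vartheta\wedge d\chi}{2\chi^2}+i\,\frac{\eta\wedge\bar\eta}{\chi^2}+\frac{d\vartheta}{2\chi},\qquad
\omega_2+i\omega_3=\frac{\eta}{\chi}\wedge\frac{d\chi-i\vartheta}{\chi}+\frac{d\eta}{\chi}.
\end{equation}
In the flat model with $|w|=1$ the forms $d\chi,\vartheta,\Re\eta,\Im\eta$ are independent. Their common kernel is $\{\bar w\cdot db=\bar w\cdot dw=0\}$, and on it the real and imaginary parts of $d\eta=\sum db_j\wedge d\bar w_j$ are non-degenerate. By compactness, independence and non-degeneracy persist with uniform bounds when $\chi$ and $\delta$ are small.

At such a point, complete the four forms by covectors $e^1,\dots,e^{4n-4}$ to a coframe which is uniformly bounded together with its dual. With respect to the rescaled coframe
\[
d\chi/\chi,\quad \vartheta/\chi,\quad \Re\eta/\chi,\quad \Im\eta/\chi,\quad e^i/\sqrt\chi ,
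\]
the forms \eqref{poles} have bounded coefficients. Up to an error $O(\sqrt\chi)$, the matrices of $\omega_2$ and $\omega_3$ are block diagonal with uniformly invertible blocks. So there is $\chi_0>0$, which remains valid when $\delta$ is decreased, such that $g^{-1}=\pm\omega_3^{-1}\omega_1\omega_2^{-1}$ is bounded in this coframe for $0<\chi\le\chi_0$. This gives \eqref{bound} for $\chi\le\chi_0$.

On the compact set $\{b=0,\ 1-|w|^2\ge\chi_0/2\}$ the metric converges uniformly, as $\delta\to0$, to the metric of the flat model, which is non-degenerate by Theorem \ref{inverse}. After decreasing $\delta$ we obtain \eqref{bound} for $\chi\ge\chi_0$ as well.

The centre $x$ of the chart was arbitrary. So the proper map $(\pi,\log\chi):M_\Psi\to\Sigma\times\bR$ is Lipschitz, where $\Sigma$ carries the complete K\"ahler metric of $\Phi$. Hence $g$ is complete. It is an Einstein metric of non-zero scalar curvature on a non-compact manifold, so the scalar curvature is negative by Myers' theorem.
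\end{proof}

\section{The isometry group of a generic metric}\label{sec3}

In this section we prove the following result.

\begin{Th}\label{generic}
For $\Psi$ outside a meagre subset of $\cB_\delta$, every isometry between connected open subsets of $(M_\Psi,g_\Psi)$ is the restriction of a unique element of $G$. In particular, $\mathrm{Isom}(M_\Psi,g_\Psi)=G$. These metrics represent uncountably many homothety classes.
\end{Th}

By an \emph{isomorphism} we mean a local isometry preserving the quaternionic structure. It acts on twistor spaces as a holomorphic contact transformation. The bundle of adapted frames, with structure group $\Sp(n)\Sp(1)$, has total dimension
\[
d=3+4n+n(2n+1).
\]
We denote by $o\in M_\Psi$ the zero vector at $x_0$.

\subsection{Kodaira--Spencer classes}

Fix $\Psi\in\cB_\delta$. Let $C_v$ be the twistor line of $v\in M_\Psi$, let $\cI$ be its ideal sheaf, and put
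\[
\cH^m_v=H^1(C_v,L/\cI^{m+1}L).
\]
This is a finite-dimensional vector space. Near the equator $|\z|=1$ of $C_v$ the twistor space is identified with the hypersurface $S=0$. So we have there a holomorphic map
\[
q=(y,t,\tilde t)\quad\text{with values in }\bC^{l+2}.
\]
Let $\cP$ be the space of complex polynomials in $(y,t,\tilde t)$ which vanish to order at least three along $y=0$. It is spanned over $\bC$ by $\cP\cap\cB$. For $P\in\cP$ we define a section $\hat P$ of $L$ near the equator by $(S_t\alpha)(\hat P)=P\circ q$. As a \v Cech cocycle for the two discs, it has a class
\[
[P]_v\in\cH_v^m .
\]
These classes are $G$-equivariant and complex linear in $P$. They are continuous with respect to uniform convergence of $P\circ q$ near the equator, or near any nearby circle $|\z|=\mathrm{const}$.

In the next lemma the connection form \eqref{conn} is regarded as a form with values in the vertical bundle of the twistor fibration, which is identified with $L$.

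\begin{Lem}\label{KS}
Let $P\in\cP\cap\cB$ and let $\varpi_s$ be the connection form of $g_{\Psi+sP}$. Let $\gamma$ be a germ of an isomorphism of $M_\Psi$ with $\gamma(o)=v$. Suppose that $\gamma$ extends to a smooth family $\gamma_s$ of local $\mathrm{SO}(3)$-bundle maps of the twistor fibration such that $\p_s|_{s=0}(\gamma_s^*\varpi_s-\varpi_s)$ has vanishing $m$-jet along $C_o$. Then $[P]_o=\gamma^*[P]_v$ in $\cH_o^m$.
\end{Lem}
\begin{proof}
Let $\iota^0_s$ and $\iota^\infty_s$ be the evaluation maps of the two families of discs, with values in $Z_0$ and $Z_\infty$. Their derivatives at $s=0$, taken modulo $D$, are smooth sections $V_0$ and $V_\infty$ of $L$ over the two halves of the twistor space. The form $(\iota_s^0)^*\alpha$ is a multiple of $\varpi_s$. We differentiate this relation using Cartan's formula and take $(0,1)$-parts. As $\varpi_0$ has type $(1,0)$ and $d\alpha$ has type $(2,0)$, we obtain
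\[
\dot\varpi^{0,1}=\bar\p V_0,\qquad\text{and likewise}\qquad \dot\varpi^{0,1}=\bar\p V_\infty .
\]
Differentiating the equation $S+sP=0$ along the discs gives $S_t\alpha(V_0)+S_{\tilde t}\tilde\alpha(V_\infty)+P=0$. By \eqref{contact} this says that $\hat P=V_\infty-V_0$. The same holds near $C_v$, with sections $V_0'$ and $V_\infty'$.

Let $U$ be the class in $L$ of the vector field $\p_s|_{s=0}(\gamma^{-1}\gamma_s)$. By Cartan's formula again, the $(0,1)$-part of $\p_s|_{s=0}(\gamma_s^*\varpi_s-\varpi_s)$ equals $\bar\p(\gamma^*V'_j-V_i+U)$, for $i,j\in\{0,\infty\}$, wherever this is defined. By hypothesis, the $m$-jets of the sections $\gamma^*V'_j-V_i+U$ along $C_o$ are therefore holomorphic. They form a cochain with values in $L/\cI^{m+1}L$ whose coboundary is $\pm(\gamma^*\hat P-\hat P)$.
\end{proof}

\subsection{The line over the base point}

All terms of $\Psi$ are at least cubic in $y$, and $y(x_0)=0$. So in the chart at $x_0$ the function $\kappa$ vanishes to third order along $z=\zt=0$. Hence the disc of $o$ is $z=0$, $\tau=\z$, for every $\Psi$, and along it the gluing map agrees with \eqref{flatglue} to first order. With $\rho=e^{-\Phi(x_0)/2}$, the map $q$ is given on $C_o$ by $\z\mapsto(0,\rho\z,-\rho/\z)$. Its image lies in the closed curve
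\[
Y=\{y=0,\ t\tilde t=-\rho^2\}\cong\bC^*.
\]

Write $T_oM_\Psi\otimes\bC=E\otimes H$, so that $C_o=\bP(H)$ and its normal bundle is $N=E\otimes\cO(1)$. For $m\ge4$ we have the map
\begin{equation}\label{graded}
S^mE^*\otimes S^{m-4}H=H^1(C_o,S^mN^*\otimes L)\longrightarrow\cH^m_o .
\end{equation}
It is equivariant under isomorphisms fixing $o$. Its kernel is a quotient of $H^0(C_o,L/\cI^mL)$, so its dimension is at most $\sum_j h^0(S^jN^*\otimes L)=d$.

By \eqref{flatglue} we can identify $E$ with $\bC^n\oplus\bC^n$ in such a way that $(e_1,e_2)$ corresponds to the normal vector $(\dot z,\dot{\zt})=(e_1,e_2/\z)$. Let $\psi$ be a complex linear combination of the components of $y$. Its differential along $C_o$ is
\[
\xi_\psi(\z)=\bigl(\p\psi_{x_0},\ \z^{-1}\bar\p\psi_{x_0}\bigr)\in E^*.
\]
Since $\p y$ and $\bar\p y$ have rank $n$, \emph{the covectors $\xi_\psi(\z)$ span $E^*$}.

Consider $P=c(t,\tilde t)\psi^m$, with $c$ a polynomial. On $C_o$ the function $c$ is an arbitrary Laurent polynomial in $\z$. By Serre duality, after absorbing a fixed monomial in $c$, the class $[P]_o$ is the image under \eqref{graded} of
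\[
\oint c(\z)\ \xi_\psi(\z)^m\otimes(1,\z)^{m-4}\,d\z .
\]
As $c$ and $\psi$ vary, these integrals span the space
\begin{equation}\label{Vm}
\mathcal V_m=\operatorname{span}\bigl\{\xi_\psi(\z)^m\otimes(1,\z)^{m-4}\ \big|\ \psi,\ \z\in\bC^*\bigr\},\qquad \dim\mathcal V_m\ge m-3 .
\end{equation}
In particular,
\begin{equation}\label{many}
\dim\{[P]_o\in\cH^m_o\mid P\in\cP\}\ge m-3-d .
\end{equation}

\subsection{Separation of twistor lines}

We need two facts about polynomial hulls in $\bC^k$.
\begin{itemize}
\item[(H1)] If $\Gamma$ is a finite union of compact smooth curves, then $\hat\Gamma\setminus\Gamma$ is empty or a one-dimensional analytic subset of $\bC^k\setminus\Gamma$ \cite{St}.
\item[(H2)] Let $X$ be compact and polynomially convex, and let $Y$ be a closed analytic subvariety. If $X'\subset Y$ is compact, holomorphically convex in $Y$ and contains $X\cap Y$, then $X\cup X'$ is polynomially convex \cite[Lemma 6.5]{Fo}.
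\end{itemize}

\begin{Lem}\label{separate}
Let $v\in M_\Psi\setminus Go$ and $P\in\cP$. There are $P_j\in\cP$ such that $[P_j]_v\to0$ and $[P_j]_o\to[P]_o$, for every $m$.
\end{Lem}
\begin{proof}
We first show that $y$ does not vanish identically on the equator of $C_v$. Suppose it does, and let $x=\pi(v)$. Then $|y(x)|<c_0$, so after applying an element of $G$ we have $x\in W'$ and $U_x\subset W$. By \eqref{graph}, $z^*=\phi(z)$ on the equator, in the coordinates of $W$. The left-hand side is holomorphic outside the unit circle and the right-hand side inside. So $z$ is constant. Then $v$ is the zero vector at $x$ and $y(x)=0$, which means that $v\in Go$.

Let $\Gamma\subset\bC^{l+2}$ be the image of the equator of $C_v$ under $q$, and let $X=\hat\Gamma$. By the preceding paragraph and analyticity, $\Gamma\cap Y$ is finite. By (H1), the set $(X\setminus\Gamma)\cap Y$ is an analytic subset of the connected curve $Y\setminus\Gamma$. It is bounded, hence discrete. So $X\cap Y$ is compact and countable.

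Choose a circle $|\z|=\mathrm{const}$ in $C_o$, close to the equator, whose image $\Gamma_0\subset Y$ is disjoint from $X$. The complement of $X'=\Gamma_0\cup(X\cap Y)$ in $Y\cong\bC^*$ has no relatively compact component, so $X'$ is holomorphically convex in $Y$. By (H2) the disjoint union $X\cup\Gamma_0$ is polynomially convex. The Oka--Weil theorem provides polynomials $Q_j$ converging uniformly to $0$ on a neighbourhood of $X$ and to $1$ on a neighbourhood of $\Gamma_0$. Take $P_j=Q_jP$.
\end{proof}

\begin{Prop}\label{rank}
Let $\Psi\in\cB_\delta$, and let $\gamma$ be a germ at $o$ of an isomorphism of $M_\Psi$ which is not induced by an element of $G$. Then the ranks of the maps
\[
T_m:\cP\to\cH_o^m,\qquad T_m(P)=[P]_o-\gamma^*[P]_{\gamma(o)},
\]
are unbounded.
\end{Prop}
\begin{proof}
If $\gamma(o)\notin Go$, then by Lemma \ref{separate} the image of $T_m$, which is closed, contains all classes $[P]_o$. The claim follows from \eqref{many}.

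Otherwise we may assume that $\gamma(o)=o$ and $\gamma\neq\mathrm{id}$, so that $d\gamma_o\ne1$. As the kernel of \eqref{graded} has dimension at most $d$, it suffices to show that the ranks of $1-\gamma^*$ on the spaces $\mathcal V_m$ are unbounded. The action of $\gamma^*$ is given by an element of $\Sp(n)\times\Sp(1)$, which also acts on $\bP(E^*)\times\bP(H)$.

Suppose that it moves one of the points $([\xi_\psi(\z)],[1:\z])$. For any $r$ we can choose $r$ values of $\z$ near the given one such that the corresponding points and their images are $2r$ distinct points. For $m-4\ge2r$ their images under the Segre--Veronese embedding of bidegree $(m,m-4)$ are linearly independent. So $1-\gamma^*$ has rank at least $r$ on $\mathcal V_m$.

Suppose now that all these points are fixed. Then the $\Sp(1)$-component is $\pm1$, and every non-zero $\xi_\psi(\z)$ is an eigenvector of the $\Sp(n)$-component. These covectors are parametrized by an irreducible variety, so they lie in a single eigenspace. They span $E^*$, so the $\Sp(n)$-component is $\pm1$ as well. Thus $d\gamma_o=-1$. For odd $m$ we then have $1-\gamma^*=2$ on $\mathcal V_m$, and we conclude by \eqref{Vm}.
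\end{proof}

\subsection{Proof of Theorem \ref{generic}}

Let $\mathcal F$ be the set of pairs $(\Psi,e')$, where $\Psi\in\cB_\delta$ and $e'$ is an adapted frame of $M_\Psi$. It is a second countable Banach manifold, and $\mathcal F\to\cB_\delta$ is a submersion with fibres of dimension $d$. Meagreness can be checked locally in $\cB_\delta$, so we may choose an adapted frame $e(\Psi)$ at $o$ depending smoothly on $\Psi$.

An adapted frame determines normal coordinates and, by radial parallel transport, a trivialization of the twistor fibration. Let $J^m(\Psi,e')$ be the $m$-jet at the origin of the connection form in this trivialization. Then
\[
\Theta_m(\Psi,e')=J^m(\Psi,e')-J^m(\Psi,e(\Psi))
\]
is a smooth map to a finite-dimensional vector space.

Let $\mathcal S\subset\mathcal F$ be the set of pairs $(\Psi,d\gamma(e(\Psi)))$, where $\gamma$ is a germ at $o$ of an isomorphism of $M_\Psi$ not induced by $G$. All $\Theta_m$ vanish on $\mathcal S$. At a point of $\mathcal S$, suppose that a tangent vector in $\ker d\Theta_m$ projects to $P\in\cP\cap\cB$. Represent it by a curve $(\Psi+sP,e'_s)$. The bundle maps $\gamma_s$ which identify the trivializations defined by $e(\Psi+sP)$ and $e'_s$ satisfy the hypothesis of Lemma \ref{KS}. Hence $T_m(P)=0$. Since $\cP\cap\cB$ spans $\cP$, it follows that
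\[
\operatorname{rank}_\bR d\Theta_m\ge\operatorname{rank}_\bC T_m .
\]
By Proposition \ref{rank} this exceeds $d$ for some $m$. So near each of its points $\mathcal S$ is contained in a submanifold of $\mathcal F$ of codimension $d+1$. The projection of such a submanifold to $\cB_\delta$ is a Fredholm map of index $-1$, and its image is meagre by the Sard--Smale theorem \cite{Sm}. Countably many of these submanifolds cover $\mathcal S$. Thus, for $\Psi$ outside a meagre set, every germ of an isomorphism at $o$ is induced by $G$.

Fix such a $\Psi$. The stabilizer of $o$ in $G$ is trivial, so the geodesic symmetry at $o$ is not an isomorphism, and $M_\Psi$ is not locally symmetric. For $n\ge2$ the holonomy algebra is then $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$ by Berger's theorem \cite{Be}, and the quaternionic structure is its unique three-dimensional ideal. For $n=1$ exactly one half of the Weyl tensor vanishes identically. In both cases, by analyticity, every local isometry is an isomorphism. Since $M_\Psi$ is complete and real analytic, a local isometry can be continued analytically along a path ending at $o$. There it agrees with an element of $G$, and so it does on its original connected domain. The element is unique because $G$ acts effectively.

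Finally, fix one of these manifolds $M'$, and repeat the argument with $e'$ an adapted frame of $M'$. The target is now not deformed, so the proof of Lemma \ref{KS} gives $[P]_o=0$ on the kernel of $d\Theta_m$. By \eqref{many}, the set of $\Psi$ with $M_\Psi$ isometric to $M'$ is meagre. All $g_\Psi$ have the same scalar curvature by \eqref{metric}, so Baire's theorem yields uncountably many homothety classes. \qed

\appendix
\section{Construction of $G$-tubes and proof of Theorem \ref{main}}\label{app}

\subsection*{Tubes around real $G$-manifolds}

\begin{Prop}\label{exist}
Let $G$ act properly and real analytically on a connected real analytic manifold $X$ of dimension $n\ge1$. Assume that
\begin{itemize}
\item[(1)] the action is free, or
\item[(2)] $X=G\times_KV$, where $K\subset G$ is compact and $V$ is an orthogonal representation of $K$ containing a vector with trivial stabilizer.
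\end{itemize}
Then some invariant open disc bundle $\Sigma\subset TX$ is a $G$-tube.
\end{Prop}
\begin{proof}
There are an invariant real analytic metric on $X$ and an invariant real analytic function $k:X\to[0,\infty)$ which is proper on $X/G$. In case (1) this follows from Grauert's embedding theorem \cite{Gr}, applied to $X/G$ and to the total space of the vector bundle $TX/G$. In case (2) take $k=|\cdot|_V^2$, and the metric induced by that of $V$ and a left-invariant, right $K$-invariant metric on $G$.

The complexified exponential map $v\mapsto\exp(iv)$ defines a complex structure near the zero section of $TX$, the adapted complex structure of \cite{GS,LS}. It is natural under isometries, so it is defined and $G$-invariant on an invariant neighbourhood of the zero section. The zero section is totally real, and $r(v)=|v|^2$ is strictly plurisubharmonic near it.

Pull $k$ back to $TX$ and fix an invariant Hermitian metric. There is a non-decreasing function $\Lambda$ such that, on $\{r\le1/\Lambda(k)\}$, the complex structure is defined, $i\p\bar\p r\ge1/\Lambda(k)$, and
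\[
|dr|\le\Lambda(k)\sqrt r,\qquad |dk|+|\p\bar\p k|\le\Lambda(k).
\]
Apply Lemma \ref{entire} to $\Lambda+C_0$ and put
\[
\Sigma=\{F(k)r<1\},\qquad h=k-\log\bigl(1-F(k)r\bigr).
\]
With the notation of the proof of Proposition \ref{potential}, we have on $\Sigma$
\[
i\p\bar\p\bigl(F(k)r\bigr)=F\,i\p\bar\p r+O^*(F^{1/2}).
\]
For large $C_0$ this is at least $F/(2\lambda)$, which exceeds $|\p\bar\p k|$. So $h$ is strictly plurisubharmonic. Its sublevel sets are compact modulo $G$.

Let $x_0$ be a point of the zero section with trivial stabilizer. Its orbit is totally real. In case (1) let $y^0$ be a proper real analytic embedding of $TX/G$ in some $\bR^l$. In case (2) we have $TX=G\times_K(V\oplus V\oplus\mathfrak g/\mathfrak k)$, and we let $y^0$ consist of generators of the algebra of $K$-invariant polynomials on $V\oplus V\oplus\mathfrak g/\mathfrak k$. In both cases $y^0$ is proper on $TX/G$ and separates orbits, and at a point with trivial stabilizer the kernel of $dy^0$ is the tangent space of the orbit. Then $y_j=\frac14\arctan\bigl(y^0_j-y^0_j(x_0)\bigr)$ satisfies Definition \ref{tube} (iii).
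\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Let $X$ be as in Proposition \ref{exist}. By Theorems \ref{complete} and \ref{generic}, the total space of a vector bundle of rank $3n$ over $X$ carries metrics with all the required properties. It remains to choose $X$.

a) Let $K$ be a maximal compact subgroup of $G$, so that $G/K$ is diffeomorphic to a Euclidean space. Embed $K$ in some $\mathrm O(m)$. Let $V$ be the sum of the space of $m\times m$ matrices, with $K$ acting by left multiplication, and a trivial representation of arbitrary dimension. The identity matrix has trivial stabilizer. For $X=G\times_KV$ the resulting manifold is a vector bundle over $G/K$, hence diffeomorphic to $\bR^{4n}$.

b) Take $X=G\times\bR^{n-\dim G}$. Then $\Sigma$ is diffeomorphic to $X\times\bR^n$ and parallelizable, so $T\Sigma$ is diffeomorphic to $G\times\bR^{4n-\dim G}$.

c) The fundamental group of $X_0=(\bC\setminus\mathbb Z)\times\bR^{n-2-\dim G}$ is free of countably infinite rank. Choose a homomorphism $\pi_1(X_0)\to G$ whose image meets every component of $G$. The associated flat principal $G$-bundle $X\to X_0$ is real analytic and connected, and $G$ acts freely and properly on it. \qed

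\end{document}
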